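\documentclass[oneside]{amsart}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{conjecturex}[theoremx]{Conjecture}

\begin{document}

\title{On Kotzig's conjecture for graphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite graph is called a \emph{$P_k$-graph} if any two of its vertices are joined by exactly one path of length $k$. Kotzig conjectured in 1974 that there are no $P_k$-graphs for $k\ge 3$. We prove the conjecture, for all $k$ at once, for graphs of girth at least $10^7\lambda^2\log_2(2\lambda)$, apart from one explicit family. Here $\lambda-1$ is the largest number of consecutive vertices of degree two, and no bound on the degrees is assumed. The remaining family has $\lambda=3$ and consists of nearly $4$-regular graphs in which a nearly perfect matching has been subdivided. The proof rests on two opposing estimates for paths of length at least $k$. Uniqueness of paths of length $k$ forces the graph formed by their extensions and rotations to be close to a forest, while existence of such paths gives this graph too few leaves.
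\end{abstract}

\maketitle

\section{Introduction}

The friendship theorem of Erd\H{o}s, R\'enyi and S\'os~\cite{ERS} describes the finite graphs in which any two vertices are joined by exactly one path of length two: they consist of triangles sharing one vertex. More generally, a finite simple graph with at least two vertices is a \emph{$P_k$-graph} if any two distinct vertices are joined by exactly one path of length $k$. The $P_1$-graphs are the complete graphs. In 1974 Kotzig proposed that the list ends there.

\begin{conjecturex}[{Kotzig, see \cite{Kotzig,Bondy}}]\label{conj:main}
There is no $P_k$-graph with $k\ge3$.
\end{conjecturex}

All degrees in a $P_k$-graph with $k\ge 2$ are even. We call a vertex of degree at least four a \emph{branch vertex}. A \emph{thread} is a path between two branch vertices whose interior vertices all have degree two, so a single edge can be a thread. Our main result shows that a counterexample must have a cycle which is short in terms of its longest thread, unless it has one very particular shape.

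\begin{theoremx}\label{thm:main}
Let $G$ be a $P_k$-graph with $k\ge3$ and let $\lambda$ be the length of a longest thread. If the girth $g$ of $G$ satisfies
\begin{equation}\label{eq:girth}
 g\ \ge\ 10^7\lambda^2\log_2(2\lambda),
\end{equation}
then all of the following hold.
\begin{enumerate}
\item We have $\lambda=3$.
\item No branch vertex has two neighbors of degree two.
\item More than $99\%$ of the branch vertices have degree four and have a neighbor of degree two.
\end{enumerate}
In particular, Conjecture~\ref{conj:main} holds for all graphs with $\lambda\neq3$ that satisfy \eqref{eq:girth}.
\end{theoremx}

The bound \eqref{eq:girth} depends neither on $k$ nor on the degrees. For instance, a counterexample without two adjacent vertices of degree two contains a cycle whose length is bounded by an absolute constant. We have not tried to optimize the constants. Theorem~\ref{thm:main} does not settle Conjecture~\ref{conj:main} in full: it leaves open the graphs of smaller girth and the family described by (1)--(3).

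The main tool is an inequality for families of long paths. We regard paths as directed. The \emph{height} of a path is its length minus $k$, and its \emph{weight} is the degree of its last vertex minus two. A family of paths of non-negative height is \emph{closed} if it is stable under extending, shortening and rotating a path at its last vertex (see Definition~\ref{def:Gamma}).

\begin{theoremx}\label{thm:closed}
Let $G$ be a $P_k$-graph with $k\ge 3$ that satisfies \eqref{eq:girth}, and let $\cR$ be a non-empty closed family. Let $N_0$ be the number of paths of height zero in $\cR$, and let $T_0$ be the total weight of the paths of height less than $\lambda$ in $\cR$. Then $N_0>0.999\,T_0$.
\end{theoremx}

This imitates the fact that the number of leaves of a finite tree exceeds $\sum(d(v)-2)$, where the sum runs over the other vertices. We prove Theorem~\ref{thm:main} by exhibiting closed families that violate the inequality.

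\medskip
\noindent
\textit{Article organization.} Section~\ref{sec:prelim} fixes notation and collects elementary facts about $P_k$-graphs. Section~\ref{sec:structure} introduces the rotation graph and shows that its strips are close to forests. Theorem~\ref{thm:closed} is deduced in Section~\ref{sec:bounds}, and Theorem~\ref{thm:main} in Section~\ref{sec:cases}. All proofs are self-contained.

\medskip
\noindent
\textit{Related work.} The basic properties of $P_k$-graphs are due to Kotzig and are surveyed by Bondy~\cite{Bondy}. They include the decomposition into cycles of length $k+1$, the existence of an even cycle of length at most $2k$, and the exclusion of even cycles with long pendant paths. We reprove these in Section~\ref{sec:prelim}, together with a crude bound on the order, and claim no novelty for them. Kostochka~\cite{Kostochka} proved Conjecture~\ref{conj:main} for $k\le20$ (see also~\cite{YLWL}), and Aigner and Ziegler~\cite{AZ} report a verification up to $k=33$. A proof for $k\ge12$ was published by Xing and Hu~\cite{XH}, but it was later found to have a gap. We are not aware of an earlier bound on the girth of a counterexample in terms of its longest thread.

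A close relative of Conjecture~\ref{conj:main} is the conjecture of Wenger and West~\cite{WW} that there are no nontrivial uniquely $C_t$-saturated graphs for $t\ge6$. They proved it for $t=6$ and $t=7$, and Khan~\cite{Khan} recently proved it for $t=9$.

Rotations of paths go back to P\'osa~\cite{Posa}. Graphs whose vertices are paths and whose edges are rotations were used by Thomason~\cite{Thomason}, and Bondy and Halberstam~\cite{BH} applied this method to the parity of the number of paths of a given length. A precursor of Theorem~\ref{thm:closed} is Hendry's theorem~\cite{Hendry} that an $n$-vertex graph with exactly one Hamiltonian path from a fixed vertex to each other vertex has $(3n-3)/2$ edges. In that setting all the paths have the same length. Most of our work goes into handling many lengths at once, which vertices of degree two force us to do.

\section{Preliminaries}\label{sec:prelim}

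\subsection{Graphs and paths}

A \emph{path} $R=v_0v_1\cdots v_L$ is a sequence of distinct vertices in which consecutive vertices are adjacent. Its \emph{length} is $L$, its \emph{head} is $v_L$, and its \emph{penultimate vertex} is $v_{L-1}$. The paths $v_0\cdots v_i$ with $0\le i\le L$ are its \emph{prefixes}. We write $d(v)$ for the degree of $v$. An \emph{ear} of a cycle $C$ is a path of positive length that has both ends on $C$ and has no other vertex, and no edge, in $C$.

A walk is \emph{non-backtracking} if it never traverses the same edge twice in succession. In a forest, such a walk is determined by its ends. Hence two distinct non-backtracking walks with the same ends have total length at least the girth. The \emph{cycle rank} of a graph $(V,E)$ with $c$ components is $\abs E-\abs V+c$.

\subsection{$P_k$-graphs}

From now on, $G$ is a $P_k$-graph with $k\ge3$. It has $n$ vertices, girth $g$ and maximum degree $\Delta$. We write $P(u,v)$ for the path of length $k$ from $u$ to $v$.

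Applying the definition to adjacent vertices shows that each edge lies on exactly one cycle of length $k+1$. These cycles therefore partition the edges. In particular, all degrees are even and $g\le k+1$.

\begin{lemma}[Even cycles]\label{lem:even}
Every cycle of length $k+1$ has an ear, and $G$ contains an even cycle $Z$ of length at most $2k$. Every cycle of length $k+1$ meets such a cycle $Z$ in at least two vertices.
\end{lemma}

\begin{proof}
Let $C$ be a cycle of length $k+1$ and let $u,v$ be at distance two along $C$. The two arcs between them have lengths $2$ and $k-1$, so $P(u,v)$ is not contained in $C$. It therefore contains an ear of length at most $k$. The union of $C$ and this ear contains three cycles. Each has length at most $2k$ and their lengths have an even sum, so one of them is even.

Now let $Z$ have length $2s\le2k$, and suppose that $C$ meets $Z$ in at most one vertex. Follow a shortest path from $Z$ to $C$ and then go around $C$. This gives a path of length at least $k$ that meets $Z$ only in its first vertex $z$. Its first $k-s$ edges, combined with either half of $Z$ between $z$ and the opposite vertex, give two paths of length $k$ with the same ends. This is a contradiction.
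\end{proof}

A cycle with at most one branch vertex would be the only cycle through its edges. It would thus have length $k+1$ and no ear, which is impossible. Hence every edge lies in a thread. We let $\lambda$ denote the length of a longest thread.

\begin{lemma}[Order]\label{lem:order}
We have $n\le k^7$.
\end{lemma}

\begin{proof}
Let $C$ be a cycle of length $k+1$. Two distinct ears of $C$ cannot have the same ends and the same length $p\le k$. Indeed, $C$ has $k-1$ vertices besides these ends. By continuing from one end into one arc of $C$, and from the other end into the other arc, we could add the same $k-p$ edges to both ears.

Any other cycle of length $k+1$ through two vertices of $C$ contains an ear of $C$ of length at most $k$. Different cycles give different ears, since they are edge-disjoint. So at most $1+k\binom{k+1}{2}\le k^3$ cycles of length $k+1$ pass through two given vertices. By Lemma~\ref{lem:even} there are at most $\binom{2k}{2}k^3\le2k^5$ such cycles in total. They cover $G$, so $n\le 2k^5(k+1)\le k^7$.
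\end{proof}

We put $X=\sum_v(d(v)-2)$, where the sum runs over all vertices of $G$.

\begin{lemma}[Degrees]\label{lem:degree}
If $g>28\lambda$, then $\Delta\le10^{-6}X$.
\end{lemma}

\begin{proof}
Start at a vertex of degree $\Delta$ and traverse $14$ threads without backtracking. There are at least $3^{13}\Delta\ge10^6\Delta$ ways to do this. Since $g>28\lambda$, they end at distinct branch vertices.
\end{proof}

\section{Structure of the rotation graph}\label{sec:structure}

\subsection{Ports}

Let $R=v_0\cdots v_L$ be a path with $L\ge k$. Recall that $R$ has height $L-k$ and weight $d(v_L)-2$. A \emph{port} of $R$ is a pair $(R,w)$, where $w$ is a neighbor of the head $v_L$. There are three kinds.
\begin{itemize}
\item If $w=v_{L-1}$, then $(R,w)$ is the \emph{down port}. It leads to $v_0\cdots v_{L-1}$.
\item If $w$ is not on $R$, then $(R,w)$ is an \emph{up port}. It leads to $Rw$.
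\item If $w=v_i$ with $i\le L-2$, then $(R,w)$ is a \emph{chord} of \emph{index} $i$. It leads to
\[
R'=v_0\cdots v_i\,v_Lv_{L-1}\cdots v_{i+1},
\]
the \emph{rotation} of $R$ at $w$. The port $(R',w)$ is again a chord of index $i$, and it leads back to $R$.
\end{itemize}

\begin{definition}\label{def:Gamma}
The \emph{rotation graph} $\Gamma$ has as its vertices all paths of length at least $k$ in $G$. An \emph{extension edge} joins $R$ to $Rw$ for each up port $(R,w)$. A \emph{rotation edge} joins $R$ to its rotation at $w$ for each chord $(R,w)$ of positive index. A family of paths is \emph{closed} if it is a union of components of $\Gamma$.
\end{definition}

Each edge of $\Gamma$ \emph{occupies} one port at each of its ends, and no port is occupied twice. All paths in a component of $\Gamma$ have the same first edge.

\begin{lemma}[Distant ports]\label{lem:distant}
Let $F$ be a subgraph of $\Gamma$. Let $(R,w)$ and $(R',w')$ be distinct ports that are not occupied by edges of $F$, where $R$ and $R'$ are at distance $t$ in $F$.
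\begin{enumerate}
\item If $w=w'$, then $2t+2\ge g$.
\item If $(R,w)$ is a chord and $w'$ lies on $R$ within $\ell$ steps of $w$, then $2t+2+\ell\ge g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Follow the head along a shortest path from $R$ to $R'$ in $F$. An extension edge moves the head along an edge of $G$. A rotation at a vertex $z$ moves it to a different neighbor of $z$, and we record this as two steps through $z$. Add an initial step from $w$ and a final step to $w'$.

Distinct ports of a path belong to distinct neighbors of its head. We therefore obtain a non-backtracking walk from $w$ to $w'$ whose length is between $2$ and $2t+2$. For (1), compare it with the walk of length zero. For (2), compare it with the segment of $R$ from $w$ to $w'$. The two are different because the first edge of our walk is not an edge of $R$.
\end{proof}

\subsection{Strips}

For the rest of this section, fix a closed family $\cR$, and let $N_j$ be the number of its paths of height $j$. Also fix integers $0\le a\le b<k$, and put $W=b-a+1$.

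The \emph{strip} $F=(V,E)$ is the following subgraph of $\Gamma$. Its vertices are the paths in $\cR$ whose height lies between $a$ and $b$. Its edges are all the extension edges between these paths, and those rotation edges between them whose index is greater than $b$. Since $b<k$, all paths in a component of $F$ share their prefix of length $b+1$.

\begin{lemma}[Few cycles]\label{lem:rank}
The cycle rank of $F$ is at most $4(W+1)\abs V/g$.
\end{lemma}

\begin{proof}
Say that an edge of $F$ \emph{belongs to} the longest common prefix of its two ends. We build $F$ from the edgeless graph on $V$ by going through the paths $Q$ of $G$ in order of decreasing length. At the step for $Q$ we add all edges that belong to $Q$. Call a component \emph{large} if it has at least $g/2$ vertices.

Consider the step for a path $Q$ with head $w$. Just before this step, $Q$ is an isolated vertex if it lies in $V$ at all. Every other component $K$ that meets a new edge consists of paths with a common prefix $Qx$. No new edge has both ends in $K$, and at most one joins $K$ to $Q$.

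We claim that at most $W+1$ new edges meet $K$. Suppose that a new rotation edge does. Then $Q$ has length greater than $b$, and the other end of the edge is a path with prefix $Q$ and head $x$. There is at most one such path of each height $j\le b$, because its last $k$ edges form $P(v_j,x)$, where $v_j$ is the vertex in position $j$ on $Q$. This path determines the edge, and the claim follows.

Every new edge that meets $K$ occupies a port of the form $(R,w)$ with $R\in K$. By Lemma~\ref{lem:distant}(1), if two new edges meet $K$, then $K$ is large. So a component other than $\{Q\}$ that is not large is attached by at most one new edge, and this edge does not affect the cycle rank.

Suppose now that a component formed in this step contains $\beta$ large components of the previous graph. If $\beta\le1$, then its formation creates no cycle. If $\beta\ge2$, then it increases the cycle rank by at most
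\[
\beta(W+1)\le2(W+1)(\beta-1).
\]
The vertex sets of the large components that occur during the process form a forest under inclusion. Its minimal members are disjoint, so there are at most $2\abs V/g$ of them. The sum of $\beta-1$ over all mergers with $\beta\ge2$ is at most this number.
\end{proof}

The next lemma bounds the number of chords that were ignored in the definition of the strip.

\begin{lemma}[Chords of small index]\label{lem:chords}
Suppose that $W\le g/4$ and that $F$ has $c$ components. Then the paths in $V$ have at most $aWN_0+c+8\abs V/g$ chords of index at most $b$ in total.
\end{lemma}

\begin{proof}
First consider a chord of index $i<a$ of a path $R=v_0\cdots v_{k+j}$ in $V$. Since $i<j$, the sequence $v_{j+1}\cdots v_{k+j}v_i$ is a path, and it has length $k$. Hence $R$ is determined by $i$, $j$ and the prefix $v_0\cdots v_{j+1}$. As $j+1\le k$, this is also a prefix of a path of height zero in $\cR$. So there are at most $aWN_0$ chords of index less than $a$.

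Now suppose that a component $K$ of $F$ carries $p\ge2$ chords with index between $a$ and $b$. The paths in $K$ share their prefix of length $b+1$. By Lemma~\ref{lem:distant}(2), any two of these chords are ports of paths at distance at least $(g-W-1)/2\ge g/4$ in $K$. The open balls of radius $g/8$ around these $p$ paths are disjoint, and each has at least $g/8$ vertices. Thus $p\le8\abs K/g$. Every component $K$ therefore carries at most $1+8\abs K/g$ such chords.
\end{proof}

\begin{proposition}\label{prop:strip}
Suppose that $W\le g/4$, and let $S$ be the total weight of the paths in $V$. Then
\[
S\ \le\ N_a+N_{b+1}+aWN_0+\frac{36\lambda W}{g}\,(S+N_a).
\]
\end{proposition}

\begin{proof}
The paths in $V$ have $S+2\abs V$ ports, of which $2\abs E$ are occupied by edges of $F$. The others are the $N_a$ down ports at height $a$, the $N_{b+1}$ up ports at height $b$, and the chords of index at most $b$. By Lemmas~\ref{lem:rank} and~\ref{lem:chords},
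\begin{align*}
S&\le 2\Big(\frac{4(W+1)\abs V}{g}-c\Big)+N_a+N_{b+1}+aWN_0+c+\frac{8\abs V}{g}\\
&\le N_a+N_{b+1}+aWN_0+\frac{24W}{g}\abs V.
\end{align*}

It remains to bound $\abs V$. Shorten each path in $V$ until its head is a branch vertex or its height is $a$. A path whose head has degree $d\ge4$ arises in this way from at most $1+(d-1)(\lambda-1)\le\frac32\lambda(d-2)$ paths. A path of height $a$ whose head has degree two arises from at most $\lambda-1$ paths. Hence $\abs V\le\frac32\lambda(S+N_a)$.
\end{proof}

\section{Bounds on the weight of closed families}\label{sec:bounds}

In this section we prove Theorem~\ref{thm:closed}. If there are too few paths of height zero, then Proposition~\ref{prop:strip} requires many paths at the top of each strip. We show that this forces exponential growth, which uniqueness does not allow.

Let $\cR$ be a closed family. For $m\ge0$, let $T_m$ be the total weight of its paths of height less than $(m+1)\lambda$. Put $T_{-1}=0$.

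\begin{lemma}\label{lem:block}
For every $m\ge0$ we have $N_{(m+1)\lambda}\le\frac32(T_m-T_{m-1})$.
\end{lemma}

\begin{proof}
Let $R\in\cR$ have height $(m+1)\lambda$. One of the $\lambda$ vertices preceding its head is a branch vertex. Let $Q$ be the prefix ending at the last such vertex. Then the height of $Q$ lies between $m\lambda$ and $(m+1)\lambda-1$, and $R$ is determined by $Q$ and the next edge. If the head of $Q$ has degree $d$, then there are at most $d-1\le\frac32(d-2)$ choices for this edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Put $\eta=10^{-3}$ and suppose that $N_0\le(1-\eta)T_0$. Since $\cR$ is non-empty, $T_0\ge N_0\ge1$. We claim that
\begin{equation}\label{eq:double}
T_m\ge2T_{m-1}\qquad\text{whenever } m\ge10\text{ and }(m+1)\lambda\le k.
\end{equation}
Let $M=30+3\lceil\log_2\lambda\rceil$, so that $M+1\le34\log_2(2\lambda)$. All strips used below have $W\le(M+1)\lambda$. By \eqref{eq:girth}, they satisfy $W\le g/4\le k$ and $36\lambda W/g\le\eta/4$.

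First let $1\le m\le M$. Apply Proposition~\ref{prop:strip} with $a=0$ and $b=(m+1)\lambda-1$. Together with Lemma~\ref{lem:block} and $N_0\le T_m$, it gives
\[
T_m\le(1-\eta)T_0+\tfrac32(T_m-T_{m-1})+\tfrac\eta2T_m.
\]
Set $\theta=(1-\eta)/(1-\eta/2)$ and $U_m=T_m-\theta T_0$. The inequality implies $U_m\le1.6(U_m-U_{m-1})$, that is, $U_m\ge\frac83U_{m-1}$. Since $U_0\ge\frac\eta2T_0$ and $(8/3)^9>6000$, we get $U_9\ge3T_0$. For $10\le m\le M$ it follows that
\[
T_m\ge U_m\ge\tfrac83U_{m-1}\ge2U_{m-1}+2T_0\ge2T_{m-1}.
\]

Now let $m>M$ with $(m+1)\lambda\le k$, and assume \eqref{eq:double} for smaller values of $m$. Then $T_{m-5}\le T_{m-1}/16$. Moreover, by the choice of $M$,
\[
T_{m-1}\ge2^{m-10}T_0\ge50\lambda^2mT_0.
\]
Apply Proposition~\ref{prop:strip} with $a=(m-4)\lambda$ and $b=(m+1)\lambda-1$, so that $W=5\lambda$ and $S=T_m-T_{m-5}$. We have $aWN_0\le5\lambda^2mT_0\le T_{m-1}/10$. Lemma~\ref{lem:block} gives $N_a\le\frac32T_{m-5}$, and in particular $S+N_a\le2T_m$. Therefore
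\[
T_m-T_{m-5}\le\tfrac32T_{m-5}+\tfrac32(T_m-T_{m-1})+\tfrac1{10}T_{m-1}+\tfrac\eta2T_m.
\]
Rearranging yields $0.51\,T_m\ge1.4\,T_{m-1}-2.5\,T_{m-5}\ge1.24\,T_{m-1}$. This proves \eqref{eq:double}.

Finally, take $m=\lfloor k/\lambda\rfloor-1$. Then \eqref{eq:double} gives $T_m\ge2^{k/\lambda-11}$. On the other hand, a path of given height $j<k$ is determined by its first $k$ edges and its head. There are thus at most $n^3$ such paths, each of weight at most $n$. By Lemma~\ref{lem:order}, $T_m\le kn^4\le k^{29}$, so
\[
k/\lambda\le11+29\log_2k.
\]
But $k\ge g-1\ge9\cdot10^6\lambda^2$, and hence $k/\lambda\ge3000\sqrt k$. This is a contradiction.
\end{proof}

\section{The cases: long threads and short threads}\label{sec:cases}

We now use the existence of the paths $P(u,v)$ to construct closed families with few paths of height zero. Throughout this section we assume \eqref{eq:girth}.

For a branch vertex $w$, let $q(w)$ be the number of its neighbors of degree two. Call $w$ \emph{special} if $d(w)=4$ and $q(w)=1$. Write $X=X_1+X_2$, where $X_2$ is the contribution of the special vertices. Thus there are $X_2/2$ special vertices.

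\subsection{Paths starting in a longest thread}

\begin{proposition}\label{prop:thread}
If $\lambda\ge2$, then there is a non-empty closed family with $T_0\le3(\lambda-1)X$ and
\[
T_0-N_0\ \ge\ (\lambda-1)\big(\tfrac12X_1-4\Delta\big)+\tfrac12\max\{0,\lambda-3\}\,X_2.
\]
\end{proposition}

\begin{proof}
Let $y_0y_1\cdots y_\lambda$ be a longest thread. A path of length at least $k$ is a \emph{left path} if it begins with $y_{\lambda-1}\cdots y_1y_0$, and a \emph{right path} if it begins with $y_1\cdots y_{\lambda-1}y_\lambda$. Each property depends only on the first edge of the path. Let $\cR$ be the union of those components of $\Gamma$ that contain a left or right path whose head is a branch vertex. Every path in $\cR$ is then a left or right path.

Let $1\le x\le\lambda-1$, and let $v$ be a vertex other than $y_1,\dots,y_{\lambda-1}$. Extending $P(y_x,v)$ backwards along the thread gives a left path of height $\lambda-1-x$ or a right path of height $x-1$, according to its first edge. Every left or right path of height at most $\lambda-2$ arises in this way from exactly one pair $(x,v)$. A left or right path of height $\lambda-1$ with head $v$ ends with $P(y_0,v)$ or $P(y_\lambda,v)$, respectively. Hence $\cR$ is non-empty and $T_0\le(\lambda+1)X\le3(\lambda-1)X$.

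\medskip
\noindent\textit{Step 1: charging the paths of height zero.}
An \emph{arrival} at a branch vertex $w$ is a pair $(x,u)$ with the following properties: $1\le x\le\lambda-1$, the vertex $u\notin\{y_1,\dots,y_{\lambda-1}\}$ is a neighbor of $w$ of degree two, and the penultimate vertex of $P(y_x,u)$ is not $w$.

We charge each path $R\in\cR$ of height zero to a branch vertex. If the head of $R$ is a branch vertex, we charge $R$ to it. Otherwise, we extend $R$ along the thread containing its head up to the last interior vertex $u$ of that thread, and charge $R$ to the next vertex $w$. The extended path has height at most $\lambda-2$, so it corresponds to an arrival $(x,u)$ at $w$. This arrival determines $R$, and we call it \emph{used}.

Let $\kappa(w)$ be the number of paths charged to $w$, and let $\omega(w)$ be the contribution to $T_0$ of the paths with head $w$. Then $T_0-N_0=\sum_w(\omega(w)-\kappa(w))$.

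\medskip
\noindent\textit{Step 2: recording directions.}
Fix a branch vertex $w\notin\{y_0,y_\lambda\}$, and write $d=d(w)$ and $q=q(w)$. For $1\le x\le\lambda$, put $s_x=1$ if $P(y_x,w)$ begins with $y_xy_{x-1}$, and $s_x=0$ otherwise. Put $s_0=0$ if $P(y_0,w)$ begins with $y_0y_1$, and $s_0=1$ otherwise. Define
\[
t=s_{\lambda-1}+1-s_1,\qquad h=s_0+1-s_\lambda,\qquad \alpha_x=s_{x+1}+1-s_{x-1}\quad(1\le x\le\lambda-1).
\]

The number of paths of height zero in $\cR$ with head $w$ is $t$. Note that $t\le\min\{2,\lambda-1\}$. If $s_0=1$, then $P(y_0,w)$ avoids the interior of the thread, so it extends backwards to a left path of height $\lambda-1$. Similarly, $s_\lambda=0$ gives a right path of this height. Thus
\begin{equation}\label{eq:omega}
\omega(w)=(d-2)(\lambda-1+h).
\end{equation}
By telescoping, we also have
\begin{equation}\label{eq:telescope}
\sum_{x=1}^{\lambda-1}(1-\alpha_x)=h-t.
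\end{equation}

\medskip
\noindent\textit{Step 3: counting used arrivals.}
Let $\gamma_x$ be the number of used arrivals $(x,u)$ at $w$ with a given $x$. Clearly $\gamma_x\le q$. We claim the following.
\begin{enumerate}
\item[(i)] If $\alpha_x\ge1$, then $\gamma_x\le1$.
\item[(ii)] If $\alpha_x=2$, then $q\le2$. If moreover $q=2$, then $\gamma_x=0$.
\item[(iii)] In every case, $\gamma_x\le1+d/2$.
\end{enumerate}

Exactly $\alpha_x$ of the two paths $P(y_{x-1},w)$ and $P(y_{x+1},w)$ have second vertex $y_x$. Deleting their first vertices gives $\alpha_x$ distinct paths $Q$ of length $k-1$ from $y_x$ to $w$. Let $u$ be a neighbor of $w$ of degree two. If $u$ is not the penultimate vertex of such a path $Q$, then $u$ is not on $Q$ at all. In that case $P(y_x,u)=Qu$, and $(x,u)$ is not an arrival. This proves (i).

If there are two paths $Q$, then by uniqueness of $P(y_x,u)$ each such neighbor $u$ is penultimate on at least one of them. So $q\le2$. If $q=2$, then neither neighbor is penultimate on both paths, and so there is no arrival. This proves (ii).

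For (iii), let $e$ be the number of neighbors $z$ of $w$ for which $P(y_x,z)$ avoids $w$. Each of them gives a different path of length $k+1$ from $y_x$ to $w$. Such a path is determined by its second vertex, so $e\le2$. Now consider the neighbors $z$ for which $P(y_x,z)$ contains $w$, but not as its penultimate vertex. Rotation at $w$ matches these neighbors in pairs, and there are at most $(d-e)/2$ pairs.

The two members of a pair cannot both give used arrivals. If they did, then the two paths of height zero, together with their extensions from Step~1, would form two chains in $\Gamma$ whose tops are joined by a rotation edge. All paths in these chains have heads of degree two, so they have no other neighbors in $\Gamma$. The chains would thus form a component in which no head is a branch vertex, and $\cR$ has no such component. Hence $\gamma_x\le e+(d-e)/2\le1+d/2$.

\medskip
\noindent\textit{Step 4: summing up.}
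We have $\kappa(w)=t+\sum_x\gamma_x$. We first show that
\begin{equation}\label{eq:kappa}
\kappa(w)\le\lambda-1+(d-2)h\qquad\text{if }q\ne1.
\end{equation}
If $q=0$, then $\kappa(w)=t\le\lambda-1$. If $q=2$, then $\gamma_x\le1+(1-\alpha_x)$ by (i) and (ii), so \eqref{eq:telescope} gives $\kappa(w)\le\lambda-1+h$. If $q\ge3$, then $\alpha_x\le1$ by (ii), and $\gamma_x\le1+\frac d2(1-\alpha_x)$ by (i) and (iii). In this case \eqref{eq:telescope} gives
\[
\kappa(w)\le t+\lambda-1+\tfrac d2(h-t)\le\lambda-1+\tfrac d2h.
\]
Since $d/2\le d-2$, this proves \eqref{eq:kappa}.

By \eqref{eq:omega} and \eqref{eq:kappa}, we have $\omega(w)-\kappa(w)\ge(d-3)(\lambda-1)$ if $q\ne1$. If $q=1$, then $\kappa(w)\le t+\lambda-1$, so $\omega(w)-\kappa(w)\ge(d-3)(\lambda-1)-t$. Using $t\le\min\{2,\lambda-1\}$ and the fact that $d$ is even, we obtain
\[
\omega(w)-\kappa(w)\ \ge\
\begin{cases}
\max\{0,\lambda-3\}&\text{if $w$ is special,}\\
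\frac12(\lambda-1)(d-2)&\text{otherwise.}
\end{cases}
\]
For $w\in\{y_0,y_\lambda\}$ we use only $\omega(w)\ge0$ and $\kappa(w)\le2+(\lambda-1)\Delta$. At each of these two vertices, the last display therefore fails by at most $2(\lambda-1)\Delta$. Summing over all branch vertices completes the proof.
\end{proof}

\subsection{Proof of the main theorem}

We use Proposition~\ref{prop:thread} when threads are long or when enough vertices are not special. In the other cases a simpler family suffices. For a vertex $y$, let $\cR_y$ be the closed family of all paths of length at least $k$ that start at $y$. Each other vertex is the head of exactly one path of height zero in $\cR_y$, so
\begin{equation}\label{eq:single}
N_0=n-1\qquad\text{and}\qquad T_0\ge X-\Delta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:degree} we have $\Delta\le10^{-6}X$. By Theorem~\ref{thm:closed}, every non-empty closed family satisfies
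\begin{equation}\label{eq:small}
T_0-N_0<10^{-3}T_0.
\end{equation}

If $\lambda=1$, then $n\le X/2$, and \eqref{eq:single} contradicts \eqref{eq:small}. If $\lambda\ge4$, then $\lambda-3\ge(\lambda-1)/3$. The family of Proposition~\ref{prop:thread} then satisfies
\[
T_0-N_0\ge(\lambda-1)\big(\tfrac16X-4\Delta\big)\ge T_0/19,
\]
which contradicts \eqref{eq:small}. Hence $\lambda\in\{2,3\}$.

If $X_1\ge X/100$, then the same family satisfies
\[
T_0-N_0\ge(\lambda-1)\big(\tfrac1{200}X-4\Delta\big)\ge0.0016\,T_0,
\]
which again contradicts \eqref{eq:small}. So $X_1<X/100$. Special vertices contribute exactly two to $X$, and all other branch vertices contribute at least two. Thus more than $99\%$ of the branch vertices are special, which is (3).

Suppose that $\lambda=2$. Then $n=\sum_w(1+q(w)/2)$, where the sum runs over the branch vertices. It follows that $n\le\frac34X_2+\frac32X_1\le0.76X$. Now \eqref{eq:single} contradicts \eqref{eq:small}. This proves (1).

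Since $\lambda=3$, every vertex of degree two is adjacent to a branch vertex. Hence
\[
n\le\sum_w(1+q(w))\le X_2+\tfrac52X_1\le1.02X.
\]
Suppose that a branch vertex $v$ has two neighbors $y$ and $y'$ of degree two. For each branch vertex $w\ne v$, the path $P(v,w)$ can contain $y$ or $y'$ only as its second vertex, so it avoids at least one of them. We may therefore assume that those paths $P(v,w)$ which avoid $y$ have total weight at least $(X-\Delta)/2$. Placing $y$ in front of them gives paths of height one in $\cR_y$. So this family has $T_0\ge\frac32(X-\Delta)$ and $N_0\le1.02X$. This contradicts \eqref{eq:small} and proves (2).
\end{proof}

\section{Discussion}

We have proved Conjecture~\ref{conj:main} for graphs whose girth is large in terms of their longest thread, with the exception of the family in Theorem~\ref{thm:main}. Two problems remain.

The first is this family. Take a $4$-regular graph and subdivide each edge of a perfect matching twice. The result has $X=n$, that is, average degree three. This is also the limiting average degree in Hendry's theorem~\cite{Hendry}. If almost no path of length $k$ can be extended, then the paths from a fixed vertex have almost exactly the numbers of leaves and branch points that a forest should have. Our counting cannot exclude this.

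The second is the girth assumption. The proof of Proposition~\ref{prop:thread} uses it only through $k>\lambda$. It is needed in Lemmas~\ref{lem:rank} and~\ref{lem:chords}, where it prevents the head from returning to the same vertex after a few moves with a path of a different length. It would be interesting to know whether Theorem~\ref{thm:closed} holds without \eqref{eq:girth}.

\end{document}
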